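\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\DeclareMathOperator{\wt}{wt}

\title{Cluster Variables on Double Bruhat Cells of Type $(u,e)$\\
and Demazure Crystals of Type A: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G={\rm SL}_{r+1}(\CC)$, and let $u$ be the Weyl group element given by a left factor $\bi$ of the standard
longest word. Kanakubo and Nakashima [\textit{SIGMA} \textbf{11} (2015), 033] proved that, in factorization
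coordinates on the reduced double Bruhat cell $L^{u,e}$, each generalized minor $\Delta(k;\bi)$ is the sum of the
monomials which realize a certain Demazure crystal. We give a short proof of this theorem. When the word $\bi$ is built
up from the right, one letter at a time, the set of terms of the minor obeys the recursion which defines Demazure
crystals. Hence no explicit description of either set is needed.
\end{abstract}

\section{Introduction}

By a theorem of Berenstein, Fomin and Zelevinsky~\cite{BFZ}, the regular functions on a double Bruhat cell form an upper
cluster algebra, and each reduced word $\bi$ provides an initial seed made of generalized minors $\Delta(k;\bi)$. In
factorization coordinates $\tau_1,\dots,\tau_n$ these minors become Laurent polynomials $\Delta^L(k;\bi)(\tau)$. Laurent
monomials also carry a crystal structure, due to Nakajima and Kashiwara~\cite{K03,Nj}. The main theorem of Kanakubo and
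Nakashima \cite[Theorem~5.6]{KN1} connects the two: in type~A, for a left factor $\bi$ of the standard longest word, the
terms of $\Delta^L(k;\bi)(\tau)$ form a lower Demazure crystal, and all coefficients are~$1$.

The idea of our proof can be seen in the running example of~\cite{KN1}. For $G={\rm SL}_5(\CC)$ and
$\bi=(i_1,\dots,i_{10})=(1,2,3,4,1,2,3,1,2,1)$, one has
\begin{equation}\label{introex}
\Delta^L(6;\bi)(\tau)=\frac{1}{\tau_9}
+\underbrace{\frac{\tau_6}{\tau_7\tau_8}}_{p=6}
+\underbrace{\frac{\tau_5}{\tau_7}}_{p=5}
+\underbrace{\frac{\tau_3}{\tau_4\tau_8}+\frac{\tau_3\tau_5}{\tau_4\tau_6}}_{p=3}
+\underbrace{\frac{\tau_2}{\tau_4}}_{p=2},
\end{equation}
where we have grouped the terms after $1/\tau_9$ by the first variable $\tau_p$ they contain. The group $p$ is obtained
from earlier terms by the Kashiwara operator $\te_{i_p}$:
\[
\begin{array}{ccccccc}
\dfrac{1}{\tau_9}&\xrightarrow{\ \te_2\ }&\dfrac{\tau_6}{\tau_7\tau_8}&\xrightarrow{\ \te_1\ }&\dfrac{\tau_5}{\tau_7}&&\\[3mm]
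&&\big\downarrow{\scriptstyle\te_3}&&\big\downarrow{\scriptstyle\te_3}&&\\[2mm]
&&\dfrac{\tau_3}{\tau_4\tau_8}&&\dfrac{\tau_3\tau_5}{\tau_4\tau_6}&\xrightarrow{\ \te_2\ }&\dfrac{\tau_2}{\tau_4}.
\end{array}
\]
So admitting one more variable amounts to one step in the recursive definition of a Demazure crystal.

In this paper we show that this always happens. To each right factor $(i_p,\dots,i_n)$ of $\bi$ with $p\le k+1$ we attach a set
$\BB_p$ of monomials. The set $\BB_1$ consists of the terms of the minor, and $\BB_{k+1}$ consists of the lowest weight
monomial alone. We check that $\BB_p$ is a union of $i_p$-strings (Lemma~\ref{stringlem}), and that it contains
$\BB_{p+1}$, which in turn contains the lowest element of each string (Lemma~\ref{bottomlem}). The theorem follows by
induction on $p$.

The proof in~\cite{KN1}, the only one of the full statement that we know of, expands the minor over paths and then
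converts the paths into arrays of integers subject to inequalities \cite[Section~6.3]{KN1}. For one inclusion it proves
stability under some of the operators $\te_i$ and shows that the remaining ones act by zero where they occur. For the other
it constructs, for each array, the exponents of a product of Kashiwara operators reaching the corresponding monomial
\cite[Section~6.4]{KN1}. Our induction keeps an expansion and a stability lemma. It needs neither the arrays, nor the
vanishing argument, nor the exponents, and it does not replace them by results on tableaux, characters or
$q$-characters. From crystal theory we use only the facts required to state the theorem.

Several ingredients come from earlier work. The expansion in Proposition~\ref{expand} is a special case of the trail
formula of Berenstein and Zelevinsky~\cite{BZ}. That a monomial determines its path or trail is observed in
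\cite[Lemma~6.17]{KN1} and \cite[Section~2.4]{KKN}. The local change of a trail in Lemma~\ref{stringlem} is the counterpart of the
change of a path in \cite[Lemma~6.16]{KN1}. Kanakubo, Koshevoy and Nakashima~\cite{KKN} use moves of the same kind to
generate the terms of the minors $\Delta_{w_0\Lambda_i,s_i\Lambda_i}$ for minuscule $\Lambda_i$; their introduction also points to an
earlier bijection between trails of bipartite type and a Demazure crystal. Obtaining Demazure crystals by admitting one
coordinate at a time is an idea found in Nakashima's work on polyhedral realizations~\cite{N} and, for monomials, in
Gibson's truncations of the product monomial crystal~\cite{Gi}. Our contribution is to carry out such an induction on the
minor itself, and we prove every step directly. For related descriptions of minors, see~\cite{KN2} for types B, C, D and~\cite{Bi}
for $q$-characters of Kirillov--Reshetikhin modules.

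Sections~\ref{secfact} and~\ref{secmono} fix notation, Section~\ref{secmain} states the theorem, and
Section~\ref{secproof} proves it.

\section{Factorization coordinates for type A}\label{secfact}

We write $[a,b]:=\{a,a+1,\dots,b\}$ and $I:=[1,r]$. Let $G={\rm SL}_{r+1}(\CC)$. Its Weyl group $W=\mathfrak{S}_{r+1}$ is
generated by the transpositions $s_i=(i,i+1)$, $i\in I$, and has length function~$l$. We denote the simple roots, simple
coroots and fundamental weights by $\alpha_i$, $h_i$ and $\Lambda_i$. Thus $\Lambda_i(h_j)=\delta_{ij}$ and
$s_i\gamma=\gamma-\gamma(h_i)\alpha_i$, while $\alpha_i(h_j)$ is $2$ for $j=i$, $-1$ for $j=i\pm1$, and $0$ otherwise.

Throughout, $\bi=(i_1,\dots,i_n)$ is a left factor of the reduced word
\[
(\underbrace{1,\dots,r}_{\text{cycle }1},\underbrace{1,\dots,r-1}_{\text{cycle }2},\dots,
\underbrace{1,2}_{\text{cycle }r-1},\underbrace{1}_{\text{cycle }r}),
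\]
and $u:=s_{i_1}\cdots s_{i_n}$. Put $l_0:=0$ and $l_s:=r+(r-1)+\dots+(r-s+1)$, so that the letter $i$ of cycle $s+1$
stands in position $l_s+i$.

Let $v_1,\dots,v_{r+1}$ be the standard basis of $\CC^{r+1}$. For $i\in I$ and $t\in\CC^\times$, define $x_{-i}(t)\in G$ by
\begin{equation}\label{xdef}
v_i\mapsto t^{-1}v_i+v_{i+1},\qquad v_{i+1}\mapsto tv_{i+1},\qquad v_j\mapsto v_j\quad(j\ne i,i+1),
\end{equation}
and for $\tau=(\tau_1,\dots,\tau_n)\in(\CC^\times)^n$ put
\[
x^L_{\bi}(\tau):=x_{-i_1}(\tau_1)\cdots x_{-i_n}(\tau_n).
\]
This map gives coordinates on an open subset of the reduced double Bruhat cell $L^{u,e}$
\cite[Proposition~4.5]{BZ}. That fact motivates the theorem but is not used in the proof.

\section{Monomial realizations of crystal bases}\label{secmono}

This section recalls the definitions on the crystal side, with the conventions of~\cite{KN1}.

\subsection{Monomial realizations for type A}

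Let $\mathcal{Y}$ be the set of Laurent monomials in variables $Y_{s,i}$, $s\in\ZZ$, $i\in I$. For
$M=\prod Y_{s,i}^{\zeta_{s,i}}\in\mathcal{Y}$, put
\[
\wt(M):=\sum_{s,i}\zeta_{s,i}\Lambda_i,\qquad
\varphi_i(M):=\max_{s\in\ZZ}\sum_{s'\le s}\zeta_{s',i},\qquad
\varepsilon_i(M):=\varphi_i(M)-\wt(M)(h_i).
\]
Both $\varphi_i(M)$ and $\varepsilon_i(M)$ are nonnegative. With the convention $Y_{s,0}=Y_{s,r+1}=1$, let
\[
A_{s,i}:=\frac{Y_{s,i}Y_{s+1,i}}{Y_{s,i+1}Y_{s+1,i-1}}.
\]
If $\varphi_i(M)>0$, then $\tf_iM:=A_{s,i}^{-1}M$ for the least $s$ attaining the maximum above; otherwise $\tf_iM:=0$.
If $\varepsilon_i(M)>0$, then $\te_iM:=A_{s,i}M$ for the greatest such $s$; otherwise $\te_iM:=0$. Comparing the maximal partial
sum with its two neighbours, we see that
\begin{align}
\te_iM\ne0&\ \Longrightarrow\ \te_iM=A_{s,i}M\ \text{ for some $s$ with }\ \zeta_{s,i}\ge0>\zeta_{s+1,i},\label{esign}\\
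\tf_iM\ne0&\ \Longrightarrow\ \tf_iM=A_{s,i}^{-1}M\ \text{ for some $s$ with }\ \zeta_{s,i}>0\ge\zeta_{s+1,i}.\label{fsign}
\end{align}

For an antidominant weight $\lambda$, let $B^-(\lambda)$ be the crystal of the irreducible module with lowest weight~$\lambda$.

\begin{thm}[\cite{K03,Nj}]\label{monothm}\
\begin{enumerate}
\item[\rm(i)] These maps make $\mathcal{Y}$ a crystal. In particular, if $\tf_iM\ne0$, then $\te_i\tf_iM=M$ and
$\varphi_i(\tf_iM)=\varphi_i(M)-1$.
\item[\rm(ii)] If $Y\in\mathcal{Y}$ has $\varphi_i(Y)=0$ for all $i$, there is a crystal isomorphism $\mu_Y$ from
$B^-(\wt(Y))$ onto the connected component of $Y$. It sends the lowest weight vector to $Y$.
\end{enumerate}
\end{thm}

We identify the coordinate $\tau_{l_s+i}$ with $Y_{s,i}$. In other words, the successive occurrences of a letter $i$ in $\bi$
carry the variables $Y_{0,i},Y_{1,i},\dots$. If $a<b$ are the positions of two consecutive occurrences of $i$ and
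$\tau_a=Y_{s,i}$, then
\begin{equation}\label{Aword}
\tau_b=Y_{s+1,i},\qquad A_{s,i}=\tau_a\tau_b\prod_{a<q<b}\tau_q^{\alpha_i(h_{i_q})}.
\end{equation}
Indeed, $i<r-s$ because $i$ occurs in cycle $s+2$, and the variables strictly between $\tau_a$ and $\tau_b$ are
$Y_{s,i+1},\dots,Y_{s,r-s},Y_{s+1,1},\dots,Y_{s+1,i-1}$.

\subsection{Demazure crystals}

\begin{defn}\label{demdef}
The \emph{lower Demazure crystals} $B^-_w(\lambda)\subset B^-(\lambda)$, $w\in W$, are given recursively. The set
$B^-_e(\lambda)$ consists of the lowest weight vector, and if $l(s_iw)<l(w)$, then
\[
B^-_w(\lambda):=\{\te_i^{\,\nu}z\mid\nu\ge0,\ z\in B^-_{s_iw}(\lambda),\ \tf_iz=0\}\setminus\{0\}.
\]
\end{defn}

Kashiwara~\cite{K93} showed that the result does not depend on the choice of $i$.

\section{Generalized minors and crystals}\label{secmain}

Fix $k\in[1,n]$, and put $d:=i_k$ and $u_{\le k}:=s_{i_1}\cdots s_{i_k}$.

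\begin{defn}
The \emph{generalized minor} $\Delta(k;\bi)(x)$ of $x\in G$ is the minor with row set $u_{\le k}([1,d])$ and column set
$[1,d]$. We write $\Delta^L(k;\bi)(\tau):=\Delta(k;\bi)(x^L_{\bi}(\tau))$.
\end{defn}

\begin{thm}[{\cite[Theorem~5.6]{KN1}}]\label{main}
Suppose that position $k$ lies in cycle $m'$ and that the last occurrence of $d$ in $\bi$ lies in cycle $m$. Put
\[
Y:=\prod_{k<q\le n,\ i_q=d}\tau_q^{-1}=\frac{1}{\tau_{l_{m'}+d}\,\tau_{l_{m'+1}+d}\cdots\tau_{l_{m-1}+d}}.
\]
Then
\[
\Delta^L(k;\bi)(\tau)=\sum_{z\in B^-_{u_{\le k}}((m'-m)\Lambda_d)}\mu_Y(z).
\]
\end{thm}

Here $Y$ has weight $(m'-m)\Lambda_d$ and no positive exponent, so $\mu_Y$ is defined. In~\cite{KN1} the theorem is stated
after a reduction to the case $i_n=d$, which we shall not need.

\section{The proof of Theorem~\ref{main}}\label{secproof}

We introduce trails in Section~\ref{subtrail} and match them with the terms of the minor in Section~\ref{subexp}. The
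two lemmas are in Section~\ref{subop}, and the induction is in Section~\ref{subend}.

\subsection{The sets $X_p$ of trails}\label{subtrail}

The space $\bigwedge^d\CC^{r+1}$ has a basis of vectors $v_{j_1}\wedge\dots\wedge v_{j_d}$, one for each subset
$S=\{j_1<\dots<j_d\}$ of $[1,r+1]$. Their weights are distinct and form the orbit $W\Lambda_d$, the subset $w([1,d])$ giving the
weight $w\Lambda_d$. We write $v_\gamma$ for the basis vector of weight $\gamma$. The number $\gamma(h_i)$ is $1$ if $S$
contains $i$ but not $i+1$, is $-1$ if $S$ contains $i+1$ but not $i$, and is $0$ otherwise. From~\eqref{xdef} we
therefore get, for $\gamma\in W\Lambda_d$,
\begin{equation}\label{action}
\gamma(h_i)\in\{-1,0,1\},\qquad x_{-i}(t)v_\gamma=t^{-\gamma(h_i)}v_\gamma+v_{\gamma-\alpha_i}.
\end{equation}
The last term is present only when $\gamma-\alpha_i\in W\Lambda_d$, or equivalently when $\gamma(h_i)=1$.

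For $p\in[1,k+1]$, put $w_p:=s_{i_p}\cdots s_{i_k}$, so that $w_1=u_{\le k}$ and $w_{k+1}=e$. We have
\begin{equation}\label{descent}
(w_p\Lambda_d)(h_{i_p})\le0\qquad(1\le p\le k).
\end{equation}
To see this, let $i=i_p$. As $\bi$ is reduced, $l(s_iw_p)<l(w_p)$, that is, $w_p^{-1}(i+1)<w_p^{-1}(i)$. So if
$w_p([1,d])$ contains $i$, it also contains $i+1$.

\begin{defn}
For $p\in[1,k+1]$, let $X_p$ be the set of sequences $\pi=(\gamma_p,\dots,\gamma_{n+1})$ in $W\Lambda_d$ such that
\[
\gamma_p=w_p\Lambda_d,\qquad\gamma_{n+1}=\Lambda_d,\qquad\gamma_{q+1}-\gamma_q\in\{0,\alpha_{i_q}\}\quad(p\le q\le n).
\]
We call $\pi$ a \emph{trail} and $\gamma_{q+1}-\gamma_q$ its \emph{step at $q$}. The \emph{label} of $\pi$ is
\[
Q(\pi):=\prod_{q=p}^n\tau_q^{\zeta_q},\qquad\zeta_q:=-\tfrac12(\gamma_q+\gamma_{q+1})(h_{i_q}),
\]
and we set $\BB_p:=\{Q(\pi)\mid\pi\in X_p\}\subset\mathcal{Y}$.
\end{defn}

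Up to the sign of the weights, these are trails in the sense of~\cite{BZ}. By~\eqref{action}, there are four
possibilities at each position $q$:
\begin{equation}\label{table}
\begin{array}{c|cccc}
\big(\gamma_q(h_{i_q}),\,\gamma_{q+1}(h_{i_q})\big)&(1,1)&(0,0)&(-1,-1)&(-1,1)\\[1mm]\hline
\text{step at }q&0&0&0&\alpha_{i_q}\\
\zeta_q&-1&0&1&0
\end{array}
\end{equation}

\subsection{One-to-one correspondence between trails and terms}\label{subexp}

\begin{prop}\label{expand}
We have $\Delta^L(k;\bi)(\tau)=\sum_{M\in\BB_1}M$.
\end{prop}

\begin{proof}
The minor is the coefficient of $v_{w_1\Lambda_d}$ in $x_{-i_1}(\tau_1)\cdots x_{-i_n}(\tau_n)v_{\Lambda_d}$.
By~\eqref{action} and~\eqref{table}, the coefficient of $v_{\gamma_q}$ in $x_{-i_q}(\tau_q)v_{\gamma_{q+1}}$ is
$\tau_q^{\zeta_q}$ if $\gamma_{q+1}-\gamma_q\in\{0,\alpha_{i_q}\}$, and $0$ otherwise. Multiplying out, we obtain
$\sum_{\pi\in X_1}Q(\pi)$. Finally, a trail in $X_1$ is determined by its label, because $\gamma_1$ is fixed and
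$\gamma_{q+1}=\gamma_q-(\zeta_q+\gamma_q(h_{i_q}))\alpha_{i_q}$ by~\eqref{table}.
\end{proof}

\subsection{Kashiwara operators on $\BB_p$}\label{subop}

In this subsection, $p\in[1,k]$ and $i:=i_p$.

\begin{lem}\label{stringlem}
If $M\in\BB_p$, then $\te_iM$ and $\tf_iM$ belong to $\BB_p\cup\{0\}$.
\end{lem}

\begin{proof}
Write $M=Q(\pi)$ with $\pi=(\gamma_p,\dots,\gamma_{n+1})\in X_p$, and put $c_q:=\gamma_q(h_i)\in\{-1,0,1\}$. Then
$c_p\le0$ by~\eqref{descent}, and $c_{n+1}=\Lambda_d(h_i)\ge0$. Since $\alpha_j(h_i)\le0$ for $j\ne i$,
\begin{equation}\label{mono}
c_q\ge c_{q+1}\qquad\text{whenever }i_q\ne i.
\end{equation}

Suppose that $\te_iM\ne0$, and take $s$ as in~\eqref{esign}. The variable $Y_{s+1,i}$ has negative exponent in $M$, so it
is $\tau_b$ for some $b\in[p,n]$ with $i_b=i$, and $c_b=c_{b+1}=1$ by~\eqref{table}. As $c_p\le0$, we have $b>p$. Hence there
is a preceding occurrence $a\ge p$ of $i$, and $\tau_a=Y_{s,i}$. Now~\eqref{mono} gives $c_{a+1}=\dots=c_b=1$, and then
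$\zeta_a\ge0$ gives $c_a=-1$ by~\eqref{table}.

Suppose instead that $\tf_iM\ne0$, and take $s$ as in~\eqref{fsign}. The variable $Y_{s,i}$ has positive exponent in $M$,
so it is $\tau_a$ for some $a\in[p,n]$ with $i_a=i$, and $c_a=c_{a+1}=-1$. As $c_{n+1}\ge0$, it follows from~\eqref{mono} that
there is a next occurrence $b\le n$ of $i$, and $\tau_b=Y_{s+1,i}$. Now~\eqref{mono} gives $c_{a+1}=\dots=c_b=-1$, and then
$\zeta_b\le0$ gives $c_{b+1}=1$.

Put $\sigma:=1$ in the first case and $\sigma:=-1$ in the second. In both cases
\[
(c_a,c_{a+1},\dots,c_b,c_{b+1})=(-1,\sigma,\dots,\sigma,1),
\]
and we must show that $A_{s,i}^\sigma M\in\BB_p$. Let $\pi'$ be obtained from $\pi$ by replacing $\gamma_q$ with
\[
s_i\gamma_q=\gamma_q-\sigma\alpha_i\in W\Lambda_d\qquad\text{for }a<q\le b.
\]
The steps of $\pi$ at $a$ and $b$ are $(\alpha_i,0)$ if $\sigma=1$, and $(0,\alpha_i)$ if $\sigma=-1$. The replacement
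interchanges these two steps, and preserves the other steps and both endpoints. Thus $\pi'\in X_p$. It adds $\sigma$ to
$\zeta_a$ and to $\zeta_b$, adds $\sigma\alpha_i(h_{i_q})$ to $\zeta_q$ for $a<q<b$, and changes no other exponent.
By~\eqref{Aword}, $Q(\pi')=A_{s,i}^\sigma M$.
\end{proof}

\begin{lem}\label{bottomlem}
We have $\{M\in\BB_p\mid\tf_iM=0\}\subset\BB_{p+1}\subset\BB_p$.
\end{lem}

\begin{proof}
Let $\gamma_p=w_p\Lambda_d$, so that $\gamma_p(h_i)\in\{0,-1\}$ by~\eqref{descent}. The trails in $X_{p+1}$ start at
$s_i\gamma_p=\gamma_p-\gamma_p(h_i)\alpha_i$. Placing $\gamma_p$ in front of them, we obtain exactly those trails in $X_p$
which fall under the case $(0,0)$ or $(-1,1)$ of~\eqref{table} at position $p$. In these cases $\zeta_p=0$, so labels are
preserved and $\BB_{p+1}\subset\BB_p$.

Any other trail $\pi\in X_p$ falls under the case $(-1,-1)$, so $\zeta_p=1$. Since $Q(\pi)$ contains no $\tau_q$ with
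$q<p$, the number $\zeta_p$ is one of the partial sums defining $\varphi_i(Q(\pi))$. Hence $\varphi_i(Q(\pi))>0$ and
$\tf_iQ(\pi)\ne0$.
\end{proof}

\subsection{The completion of the proof}\label{subend}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\lambda:=(m'-m)\Lambda_d$. We show by descending induction on $p\in[1,k+1]$ that
\begin{equation}\label{claim}
\BB_p=\mu_Y\big(B^-_{w_p}(\lambda)\big).
\end{equation}
Since $\mu_Y$ is injective, the case $p=1$ together with Proposition~\ref{expand} gives the theorem.

The steps of a trail in $X_{k+1}$ sum to $\Lambda_d-\Lambda_d=0$, so they all vanish. Hence $X_{k+1}$ consists of the constant
trail, whose label is $\prod_{q>k}\tau_q^{-\Lambda_d(h_{i_q})}=Y$. This is~\eqref{claim} for $p=k+1$.

Let $p\le k$ and $i=i_p$. We claim that
\begin{equation}\label{rec}
\BB_p=\{\te_i^{\,\nu}M'\mid\nu\ge0,\ M'\in\BB_{p+1},\ \tf_iM'=0\}\setminus\{0\}.
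\end{equation}
The right side lies in $\BB_p$ by Lemmas~\ref{bottomlem} and~\ref{stringlem}. Conversely, given $M\in\BB_p$, put
$\nu:=\varphi_i(M)$ and $M':=\tf_i^{\,\nu}M$. By Theorem~\ref{monothm}(i), $M'\ne0$, $\tf_iM'=0$ and $M=\te_i^{\,\nu}M'$.
Lemma~\ref{stringlem} gives $M'\in\BB_p$, and then Lemma~\ref{bottomlem} gives $M'\in\BB_{p+1}$. This proves~\eqref{rec}.

As $w_{p+1}=s_iw_p$ is shorter than $w_p$, the recursion~\eqref{rec} is that of Definition~\ref{demdef}. Since $\mu_Y$
commutes with $\te_i$ and $\tf_i$, the equality~\eqref{claim} for $p+1$ implies~\eqref{claim} for $p$.
\end{proof}

\begin{ex}
Return to~\eqref{introex}, where $k=6$, $d=2$ and $Y=1/\tau_9$. Write $jj'$ for the weight of $v_j\wedge v_{j'}$. The set $X_6$
consists of the two trails
\[
(13,12,12,12,12,12)\qquad\text{and}\qquad(13,13,13,13,12,12),
\]
with labels $1/\tau_9$ and $\tau_6/(\tau_7\tau_8)$. They are exchanged by the replacement in Lemma~\ref{stringlem}, with
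$a=6$, $b=9$ and $A_{1,2}=\tau_6\tau_9/(\tau_7\tau_8)$. The sets $\BB_7\subset\BB_6\subset\dots\subset\BB_1$ consist of the
first $1,2,3,3,5,6,6$ terms of~\eqref{introex}, respectively.
\end{ex}

\begin{rem}
The shape of $\bi$ entered the proof only through its reducedness and~\eqref{Aword}. The group entered only
through~\eqref{action} and~\eqref{descent}, that is, through the fact that $\Lambda_d$ is a minuscule dominant weight.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BFZ}
Berenstein A., Fomin S., Zelevinsky A., Cluster algebras.~III. Upper bounds and double Bruhat cells,
\textit{Duke Math.~J.} \textbf{126} (2005), 1--52.

\bibitem{BZ}
Berenstein A., Zelevinsky A., Tensor product multiplicities, canonical bases and totally positive varieties,
\textit{Invent. Math.} \textbf{143} (2001), 77--128.

\bibitem{Bi}
Bi Y., Generalized minors, $F$-polynomials and $q$-characters of Kirillov--Reshetikhin modules, arXiv:2612.26077.

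\bibitem{Gi}
Gibson J., A Demazure character formula for the product monomial crystal, arXiv:1907.09681.

\bibitem{KKN}
Kanakubo Y., Koshevoy G., Nakashima T., An algorithm for Berenstein--Kazhdan decoration functions and trails for
minuscule representations, arXiv:2109.01997.

\bibitem{KN1}
Kanakubo Y., Nakashima T., Cluster variables on certain double Bruhat cells of type $(u,e)$ and monomial realizations of
crystal bases of type~A, \textit{SIGMA} \textbf{11} (2015), 033, 32~pages, arXiv:1409.8622.

\bibitem{KN2}
Kanakubo Y., Nakashima T., Cluster variables on double Bruhat cells $G^{u,e}$ of classical groups and monomial
realizations of Demazure crystals, arXiv:1604.05956.

\bibitem{K93}
Kashiwara M., The crystal base and Littelmann's refined Demazure character formula,
\textit{Duke Math.~J.} \textbf{71} (1993), 839--858.

\bibitem{K03}
Kashiwara M., Realizations of crystals, \textit{Contemp. Math.} \textbf{325} (2003), 133--139.

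\bibitem{Nj}
Nakajima H., $t$-analogs of $q$-characters of quantum affine algebras of type $A_n$, $D_n$,
\textit{Contemp. Math.} \textbf{325} (2003), 141--160.

\bibitem{N}
Nakashima T., Polytopes for crystallized Demazure modules and extremal vectors, arXiv:math/0002015.

\end{thebibliography}
\end{document}
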